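# Bi-Spinors, Interacting Scalar Supersymmetry and the Doubling of Charged States

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the charged spectrum required by scalar supersymmetry (s-susy) of interacting bi-spinor gauge theory. We prove that in a consistent local gauge theory, any unbroken fermionic symmetry that turns a massless neutral fermion into the gauge potential alone forces equal numbers of charged bosons and fermions, at every energy and in every representation. No supersymmetry algebra and no positivity are assumed. Masses, higher derivatives and multiple poles are allowed. For s-susy the helicities also match, and the bosons must include ghosts. Consequently the non-abelian s-susy proposed by Jourjine does not exist and cannot be restored by changing its interactions. Conversely, we give an off-shell s-susy action with exactly the required spectrum for every compact gauge group and every chiral representation, including those of the Standard Model.

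Keywords: Supersymmetry, Bi-spinors, Gauge Theory, Standard Model.

---

The usual prediction of superpartners rests on two premises: the supercharges anticommute to the momentum, and the space of states has a positive norm [1]. Since no superpartner of a Standard Model (SM) particle has been seen, it is natural to ask whether a fermionic symmetry that gives up both premises can do without them. Scalar supersymmetry is such a symmetry. Its parameter is a Lorentz scalar, and its fermions are anticommuting differential forms, called bi-spinors or Dirac–Kähler fields.

In this Letter we show that the charged spectrum is doubled nonetheless, with gauge invariance taking the place of both premises. We then construct interacting theories that have precisely the spectrum so required. Together these results determine the charged bosons that must accompany the bi-spinor fermions.

Free s-susy was introduced by Jourjine, who left its linear extension to interacting gauge fields open [2, 3]. In [4] he proposed an off-shell realization for $U(1)$, $U(1)\times SU(N)$ and $U(1)\times SU(N_1)\times SU(N_2)$, and argued that it avoids the doubling. We find that only the free $U(1)$ case is correct. Interacting scalar supercharges are known from topological twisting [5, 6], whose relation to Dirac–Kähler fermions is developed in [7, 8]. There the spectrum is inherited from ordinary supersymmetry, so those models do not show whether the doubling is necessary. Bi-spinors, treated as Lorentzian tensors, have an indefinite norm [9], which puts them outside the scope of [1]. A recent proposal avoids superpartners by using charges that are not symmetries of the action [10]. Our argument expresses the gauge current as a supersymmetry variation. Related devices appear for the BRST charge in [11] and for R-symmetry in [12]. We are not aware of an earlier derivation of Bose–Fermi degeneracy from this relation alone.

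We work in four-dimensional Minkowski space unless stated otherwise. All statements are classical, and a state means a solution of the linearized field equations modulo gauge transformations. The gauge group $G$ is compact and connected, with Lie algebra $\mathfrak g$. The real symmetric pairing $\langle\cdot,\cdot\rangle$ is the integral of the contraction of two forms, built from the metric and an invariant product on the gauge indices. For complex fields we take its real part. Gauge couplings and overall signs are absorbed into it. As in [4], $-\delta_A$ is the adjoint of $d_A$, so that $d_A-\delta_A=\gamma^\mu D_\mu$ with $\gamma^\mu=dx^\mu\wedge-\,\iota^\mu$. Complex conjugation preserves the order of anticommuting factors. An odd symmetry is written $\delta_\varepsilon=\varepsilon Q$, with $Q$ acting from the left.

Two kinds of bi-spinor will be needed. A real bi-spinor is an anticommuting form $\Phi=\Phi_0+\dots+\Phi_4$, here with values in $\mathfrak g$, and with action

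$$S_\Phi=\sum_{p=0}^{3}\pm\langle\Phi_{p+1},d_A\Phi_p\rangle. \tag{1}$$

The signs can be changed at will by $\Phi_p\to\pm\Phi_p$. This action describes four Majorana generations. A chiral bi-spinor in a unitary representation $R$ consists of $\xi=\xi_0+\xi_2$, where $*\xi_2=i\xi_2$, and a 1-form $\zeta$. Both take values in $R$, and the action is

$$S_\xi=\langle\zeta,\mathcal D\xi\rangle,\qquad \mathcal D\xi=d_A\xi_0-\delta_A\xi_2 . \tag{2}$$

In spinor notation these fields are $\xi_{\alpha\beta}$ and $\zeta_{\alpha\dot\beta}$. The Weyl operator acts on the first index, and the second labels four generations of the same handedness.

A plane wave of (1) or (2) is the product of a spinor fixed by the null momentum and an arbitrary spinor in the second index. Its helicity, as a form, is the sum of the two contributions. The numbers of states of helicity $+1,0,-1$ are therefore

$$(2,4,2)\ \text{ for each weight of }\mathfrak g,\qquad (2,2,0)\ \text{ for each weight of }R, \tag{3}$$

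up to the convention for handedness. The weights of $\bar R$ carry the mirror image of the second triple.

The bosons of [4] form a real inhomogeneous form $\mathsf A=A_0+\dots+A_4$, with $A_1=A$ the gauge potential. In our conventions the free action and its symmetry are

$$S_2=\tfrac12\langle d\mathsf A,d\mathsf A\rangle+\langle\Phi,d\Phi\rangle,\qquad Q\mathsf A=\Phi,\qquad Q\Phi=-d\mathsf A . \tag{4}$$

We read the fermionic term of [4] as (1), because the symmetric operator $d_A-\delta_A$ gives zero between two copies of a real anticommuting form.

The non-abelian proposal replaces $d\mathsf A$ by a covariant curvature and keeps complex fermionic forms of only even or only odd degree. But $d_A-\delta_A$ changes the parity of the degree. The fermionic action of such forms thus vanishes, and nothing cancels the variation of the bosonic action. If a real bi-spinor is used instead, varying $A$ in (1) produces

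$$\varepsilon\int f_{abc}\,\Phi_{1\,\mu}^{a}\,\Phi_1^{b\,\mu}\,\Phi_0^{c}. \tag{5}$$

This is nonzero for non-abelian $G$, and no other variation is cubic in the fermions. One could still hope to add Yukawa couplings, further fields or higher derivatives, or to alter the transformations. To cover these possibilities we turn to a general action.

Let $\varphi$ denote all fields, measured from a translation invariant vacuum in which the fermions vanish, and expand $S=S_2+S_3+\cdots$. On waves $e^{-i\omega x^0+i\mathbf k\cdot\mathbf x}$ the Hessian of $S_2$ is a polynomial matrix $K(\omega,\mathbf k)$. Let $\mathfrak t$ be a Cartan subalgebra of the unbroken gauge group. By a sector we mean the components with a given weight of $\mathfrak t$ or, in a rotation invariant theory, with a given weight and a given helicity along $\mathbf k$. At fixed $\mathbf k$, the Smith normal form of $K$ in a sector is

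$$K=U\begin{pmatrix}\kappa&0\\0&0\end{pmatrix}V,\qquad \kappa=\operatorname{diag}(\kappa_B,\kappa_F). \tag{6}$$

Here $U,V$ and their inverses are polynomial in $\omega$ and do not mix bosons with fermions. The matrix $\kappa$ is diagonal, with monic polynomial entries. We define

$$P_B(\omega)=\det\kappa_B,\qquad P_F(\omega)=\det\kappa_F . \tag{7}$$

We take $\mathbf k$ real and generic. The zero block of (6) then consists of gauge modes: its null vectors are combinations, polynomial in $\omega$, of vectors $R_0(\omega,\mathbf k)$ that are polynomial in all momenta and obey $KR_0=0$. To see this, compute the Smith form of the full matrix over the field of rational functions of $\mathbf k$ and clear the denominators in its basis of null vectors. This form specializes outside a proper algebraic set of $\mathbf k$, and we require both $\pm\mathbf k$ to avoid that set.

The remaining equations in (6) are $\kappa_j(i\partial_0)f_j=0$. Hence the multiplicity of a root of $P_B$ or $P_F$ is the number of bosonic or fermionic states with that energy. Solutions that grow polynomially in time are included. A general algebraic treatment of such counts is given in [13].

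We make three assumptions.

(A) The action is local and translation invariant, with finitely many derivatives at each order. It is invariant under $\delta\varphi=\lambda\cdot\varphi-d\lambda$ for $\mathfrak t$-valued functions $\lambda$, where the term $d\lambda$ affects only the gauge potential.

(B) The interactions are consistent in the standard sense [14]: every gauge symmetry of $S_2$ extends to a local gauge symmetry of $S$. Only the first order of this extension is used.

(C) The action has a local, translation invariant odd symmetry $Q$ that preserves the vacuum. For a given $T\in\mathfrak t$ there is a constant, $\mathfrak t$-neutral fermionic solution $u$ of the linearized equations which the linear part of $Q$ maps to

$$a:\qquad A=T\,dx^0,\quad\text{all other fields zero}. \tag{8}$$

For (4), assumption (C) holds for every $T$, with $u$ given by $\Phi_1=T\,dx^0$. More generally, it holds whenever $QA=\Phi_1+\cdots$, the field $\Phi_1$ is massless, and no other boson has an undifferentiated $\Phi_1$ in its linear variation. Nothing is assumed about $Q^2$, about signs of kinetic terms, or about the other fields. Our main result is the following.

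**Theorem 1.** *Under (A)–(C), for every weight on which $T$ has eigenvalue $ie\neq0$,*

$$P_B=P_F . \tag{9}$$

*If $S$ and $u$ are rotation invariant, then (9) holds for each helicity separately.*

*Proof.* Average $Q$ over the torus generated by $\mathfrak t$ and, in the second case, over rotations about $\mathbf k$. These groups fix $S$, $u$ and $a$, so the average still satisfies (C). We may thus assume that $Q$ preserves sectors, and we work in one of them.

Let $W_a$ be the first-order change of the Hessian in the background $a$. Apply (A) with $\lambda=x^0T$ to fields of compact support. The terms quadratic in $\varphi$ give $S_3'(\varphi)[a]=S_2'(\varphi)[x^0T\varphi]$, where a prime denotes variation. Since $S_2$ is invariant under $T$, it follows that

$$W_a=[K,x^0]\,T=-e\,\partial_\omega K . \tag{10}$$

Next let $\theta$ be an anticommuting constant and put $\varphi_*=\theta u$. This is an exact solution, because $\theta^2=0$. Write the Hessian at $\varphi_*$ as $K+W$, and the linearization of $\delta_\varepsilon\varphi$ at $\varphi_*$ as $q+r$. Here $W$ is proportional to $\theta$, $q$ to $\varepsilon$, and $r$ to $\varepsilon\theta$. All three are even supermatrices, polynomial in the momentum.

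Vary the identity $S'(\varphi)[\delta_\varepsilon\varphi]=0$ twice at $\varphi_*$, in directions of compact support. Using $S'(\varphi_*)=0$ and $\delta_\varepsilon\varphi_*=\varepsilon\theta a$, we obtain

$$\varepsilon\theta\,W_a+(K+W)(q+r)+(\tilde q+\tilde r)(K+W)=0,$$

where a tilde denotes the transposed operator. By (10), the orders $\varepsilon$ and $\varepsilon\theta$ read

$$Kq+\tilde qK=0, \tag{11}$$

$$e\,\varepsilon\theta\,\partial_\omega K=Wq+\tilde qW+Kr+\tilde rK . \tag{12}$$

By (B), each gauge mode $R_0$ extends to a gauge symmetry of $S$. Varying the corresponding Noether identity at the solution $\varphi_*$ gives

$$WR_0=-KR_1 \tag{13}$$

with $R_1$ polynomial. So $W$ maps gauge modes into the image of $K$. The Hessian is graded symmetric, and the transpose of (13) at opposite momentum gives the same statement for left null vectors.

Now pass to the bases of (6), in which $K=\operatorname{diag}(\kappa,0)$, and label the blocks by 1 and 2. Equations (11), (13) and the transpose of (13) give

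$$\tilde q_{11}=-\kappa\,q_{11}\kappa^{-1},\qquad W_{12}=\kappa M,\qquad W_{21}=M'\kappa, \tag{14}$$

with $M,M'$ polynomial in $\omega$. Call a matrix negligible if it has the form $\kappa N+N'\kappa$ with $N,N'$ polynomial. In the 11 block of (12), the following terms are negligible:

- those containing $r$ or $\tilde r$;
- $W_{12}q_{21}$ and $\tilde q_{12}W_{21}$, by (14);
- those in which $\partial_\omega$ acts on $U$ or $V$.

We are left with

$$e\,\varepsilon\theta\,\partial_\omega\kappa=W_{11}q_{11}-\kappa\,q_{11}\kappa^{-1}W_{11}+\kappa N+N'\kappa .$$

Multiply by $\kappa^{-1}$ on the left and take the supertrace:

$$e\,\varepsilon\theta\,\partial_\omega\log\frac{P_B}{P_F}=\operatorname{str}\big[\kappa^{-1}W_{11},\,q_{11}\big]+\operatorname{str}(N+N'). \tag{15}$$

The supertrace of the commutator vanishes, so the right side is a polynomial in $\omega$. The left side tends to zero at large $\omega$. Both sides are therefore zero, and the monic polynomials $P_B$ and $P_F$ coincide. ∎

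Suppose that (C) holds for all $T$. At each energy, the difference of the bosonic and fermionic characters of the unbroken group then contains only the zero weight. It is thus a multiple of the trivial character. Every non-trivial irreducible representation occurs equally often among bosons and among fermions.

We apply this first to (4). A massless $p$-form gauge field has $\binom2p$ polarizations. The forms $A_0,\dots,A_4$ thus contribute $1,2,1,0,0$ states, while (3) gives eight fermionic states. For each root of $G$,

$$P_B=(\omega^2-\mathbf k^2)^4,\qquad P_F=(\omega^2-\mathbf k^2)^8 . \tag{16}$$

Hence no consistent local interaction extends (4) to an s-susy theory with non-abelian gauge group. A $U(1)$ factor does not help, since it does not change (16). Nor does a chiral bi-spinor in $\mathfrak g_{\mathbb C}$, which also has eight states per root. Leaving $A_0$ neutral, as in [4], only lowers the bosonic count.

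Charged higher-form gauge fields are already known to be obstructed at the bosonic level [15]. One can avoid that obstruction by replacing $A_2$ with its dual scalar and dropping $A_3,A_4$, but (16) is then unchanged. The proof of (9) for weights works in any dimension $n\ge2$. There the two exponents in (16) become $2^{n-2}$ and $2^{n-1}$, so the conclusion is the same.

The consequence for the SM is equally direct. None of its bosons carries the weight of a quark, so every propagating quark needs a new bosonic partner. By (3), half of the partners of a bi-spinor have helicity $\pm1$, and they cannot all be scalars.

These partners cannot all be ordinary particles either. At a fixed null momentum $k$ and a fixed weight, let $\mathcal H_B$ and $\mathcal H_F$ be the spaces of bosonic and fermionic plane waves modulo gauge modes. The norm on $\mathcal H_B$ is given by the Klein–Gordon product

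$$h(b',b)=b'^{\dagger}(\partial_\omega K)\,b . \tag{17}$$

**Theorem 2.** *Assume (A)–(C), with $S$ real and Lorentz invariant and $Q$ a real Lorentz scalar. If a weight with $e\neq0$ contains a massless bi-spinor, then $h$ is not definite on the bosons of that weight.*

*Proof.* Suppose that $h$ is definite. In the bases of (6), it pairs the components whose diagonal entries vanish at $k$, through the $\omega$-derivatives of those entries. These zeros are therefore simple. So $\dim\mathcal H_B$ equals the order of the zero of $P_B$, and (9) gives $\dim\mathcal H_B\ge\dim\mathcal H_F$.

By (11), $q$ induces a map $\mathcal H_B\to\mathcal H_F$. Suppose that $qb$ is a gauge mode. As $Q$ is real, it also maps the conjugate wave to a gauge mode. Place (12) between $b^\dagger$ and $b$. The terms with $K$ vanish on shell, and those with $W$ vanish by (13) and its transpose. Thus $h(b,b)=0$, and $b=0$ in $\mathcal H_B$. The map is injective and hence bijective. Since $Q$ is a scalar, the map commutes with the Lorentz transformations that fix $k$.

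These transformations preserve $h$. Indeed, differentiating $K(\Lambda k)\Lambda b=0$ at $\Lambda=1$ shows that the vector $b'^\dagger(\partial K/\partial k_\mu)b$ annihilates all directions tangent to the light cone at $k$. It is therefore a multiple of $k^\mu$, with an invariant coefficient.

Among these transformations are the null rotations, which are unipotent in every finite-dimensional Lorentz representation. A unipotent isometry of a definite form is the identity. So null rotations act trivially on $\mathcal H_B$, and hence on $\mathcal H_F$. But they act non-trivially on the arbitrary second spinor of a bi-spinor plane wave. This is a contradiction. ∎

We now show that the spectrum required by Theorem 1 can always be realized. The method is the equivariant construction of Witten [5], in the form explained by Atiyah and Jeffrey [16]. Self-dual tensor matter goes back to Avdeev and Chizhov [17], and was coupled to topological gauge theories in [18]. What is needed here is a choice of fields for which the fermions are exactly (1) and (2) in Lorentzian signature.

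The real bi-spinor $\Phi$ is accompanied by real $\mathfrak g$-valued bosons: the connection $A$, a 3-form $A_3$, two independent scalars $\phi,\bar\phi$, and an auxiliary form $H=H_2+H_4$. The chiral bi-spinor is accompanied by $R$-valued bosons $X=X_0+X_2$, with $*X_2=iX_2$, and an auxiliary 1-form $Y$. Put $\chi=\Phi_2+\Phi_4$ and define

$$\begin{aligned}
QA&=\Phi_1, & Q\Phi_1&=-d_A\phi,\qquad Q\phi=0,\\
Q(\bar\phi,A_3,X)&=(\Phi_0,\Phi_3,\xi), & Q(\Phi_0,\Phi_3,\xi)&=\phi\cdot(\bar\phi,A_3,X),\\
Q(\chi,\zeta)&=(H,Y), & Q(H,Y)&=\phi\cdot(\chi,\zeta).
\end{aligned} \tag{18}$$

With $F$ the curvature of $A$ and $\mathcal F=F+(d_A-\delta_A)A_3$, the action is

$$S=Q\,\Xi,\qquad \Xi=\langle\chi,\mathcal F-\tfrac12H\rangle+\langle\zeta,\mathcal DX-\tfrac12Y\rangle-\langle\Phi_1,d_A\bar\phi\rangle . \tag{19}$$

**Theorem 3.** *For every $G$ and $R$, on every oriented Lorentzian four-manifold, the action (19) is real, gauge invariant and invariant off shell under (18). Its fermionic kinetic terms are (1) and (2). In Minkowski space it satisfies (A)–(C) for all $T$, with rotation invariant $u$. Every rotation invariant theory with these properties and these fermions has the same numbers of bosonic states as (19), for each nonzero weight, helicity and energy.*

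*Proof.* On every field, $Q^2$ is the gauge transformation with parameter $\phi$. The only case not immediate from (18) is $Q^2\Phi_1=-[\Phi_1,\phi]=\phi\cdot\Phi_1$. The functional $\Xi$ is real and gauge invariant, and $Q$ commutes with gauge transformations. Hence $S$ is real and gauge invariant, and $QS=Q^2\Xi=0$ without use of the field equations.

Carrying out the variation in (19) gives

$$\begin{aligned}
S={}&\langle H,\mathcal F-\tfrac12H\rangle+\langle Y,\mathcal DX-\tfrac12Y\rangle+\langle d_A\phi,d_A\bar\phi\rangle\\
&+\sum_{p=0}^{3}(-1)^p\langle\Phi_{p+1},d_A\Phi_p\rangle-\langle\zeta,\mathcal D\xi\rangle\\
&-\langle\chi,\gamma^\mu[\Phi_{1\mu},A_3]\rangle-\langle\zeta,\gamma^\mu\Phi_{1\mu}\cdot X\rangle+\langle\Phi_1,[\Phi_1,\bar\phi]\rangle\\
&+\tfrac12\langle\chi,\phi\cdot\chi\rangle+\tfrac12\langle\zeta,\phi\cdot\zeta\rangle ,
\end{aligned} \tag{20}$$

where we used $\langle\Phi_2,\delta_A\Phi_3\rangle=\langle\Phi_3,d_A\Phi_2\rangle$. The second line consists of (1) and (2), up to signs that can be absorbed into the fields.

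Eliminating $H$ and $Y$ turns the first line into

$$\tfrac12\langle F,F\rangle+\tfrac12\langle d_AA_3,d_AA_3\rangle+\tfrac12\langle\delta_AA_3,\delta_AA_3\rangle+\tfrac12\langle\mathcal DX,\mathcal DX\rangle+\langle d_A\phi,d_A\bar\phi\rangle . \tag{21}$$

The cross term $\langle F,\delta_AA_3\rangle$ has dropped out by the Bianchi identity.

In Minkowski space the free operators on $A_3$ and on $(\phi,\bar\phi)$ are wave operators. The symbol of $\mathcal D$ is the Weyl operator times a $2\times2$ unit matrix, so its determinant is proportional to $(k^2)^2$. All kinetic operators other than that of $A$ are thus invertible off shell. The only gauge symmetry of $S_2$ is the Yang–Mills one, which proves (B). Assumption (A) is manifest, and (C) holds with $u$ given by $\Phi_1=T\,dx^0$. The last assertion follows by applying Theorem 1 to both theories. ∎

The spectrum can be checked directly. For each root, $A$, $A_3$ and $(\phi,\bar\phi)$ contribute the helicity multiplicities $(1,0,1)$, $(1,2,1)$ and $(0,2,0)$. Their sum is the first triple in (3). For matter, let $\sigma$ be the symbol of $\mathcal D$ in one helicity sector. Both the bosonic and the fermionic determinant are proportional to $|\det\sigma|^2$ at real $\omega$. The bosons of nonzero helicity then appear as a double pole, which is why Theorem 1 had to allow multiple poles.

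Take $G=SU(3)\times SU(2)\times U(1)$, and let $R$ be the representation of one left-handed SM generation. Then (19) is an interacting off-shell s-susy theory of four chiral generations, with all three gauge factors treated together. In general no $U(1)$ factor is needed.

The invariance proof also applies in any dimension and signature. One replaces $A_3$ by all odd forms of degree at least three and $\chi$ by all even forms of degree at least two. For matter one takes even forms $X,\xi$ and odd forms $Y,\zeta$ in a real representation, with $\mathcal D=d_A-\delta_A$.

It remains to show that the words "all other fields zero" in (8) cannot be omitted. We use a split real form of Marcus's complexified connection [6, 8]. Let $B$ be an adjoint 1-form, and let $A_\pm=A\pm B$ have curvatures $F_\pm$. With an auxiliary adjoint scalar $Z$, set

$$QA_+=\Phi_1,\qquad Q\Phi_2=F_-,\qquad Q\Phi_0=Z,$$

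and let $A_-$ and all remaining fields be inert. Then $Q^2=0$. Consider

$$\begin{aligned}
S={}&Q\big[\langle\Phi_2,F_+\rangle+\langle\Phi_0,2\delta_{A_-}B-\tfrac12Z\rangle\big]\\
&+\langle\Phi_3,d_{A_-}\Phi_2\rangle+\langle\Phi_4,d_{A_-}\Phi_3\rangle+S_m(A_-,\Psi).
\end{aligned} \tag{22}$$

This is invariant for any matter action $S_m$, because $d_{A_-}F_-=0$. In particular, $\Psi$ may be the SM matter fields with no partners at all.

After elimination of $Z$, the free vector action is $\langle dA,dA\rangle-\langle dB,dB\rangle+2\langle\delta B,\delta B\rangle$, and the free action of $\Phi$ is (1). So (A) and (B) hold. Assumption (C) fails only because a constant $\Phi_1$ shifts $A$ and $B$ together. The price is visible in the opposite signs of the two kinetic terms: the tree-level exchanges of $A$ and $B$ between conserved matter currents cancel exactly. The matter has no superpartners, but it also feels no tree-level gauge force.

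Several questions lie outside these results. We have not treated anomalies or loop corrections, and Theorem 1 says nothing about neutral states or about a vacuum that breaks $Q$. It does allow a Higgs vacuum that preserves $Q$, in which case it constrains the states charged under the unbroken group. Within these limits, interacting s-susy exists for every compact gauge group and for chiral matter. When it acts on the gauge potential as in (4), however, it doubles the charged spectrum just as ordinary supersymmetry does, and some of the bosons are ghosts.
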